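\documentclass[letterpaper,10pt]{article}
\usepackage[left=1in,right=1in,top=1.3in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Tscr}{\mathcal{T}}
\newcommand{\Uscr}{\mathcal{U}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Sch}{\mathrm{Sch}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\ul}[1]{\underline{\smash{#1}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
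\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A direct proof of Blanc's conjecture on semi-topological $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a direct proof of the theorem of Antieau and Heller, conjectured by
Blanc, that the algebraic and semi-topological $K$-theories of a complex dg
category agree with finite coefficients. We use no motivic homotopy theory and
assume no rigidity or homotopy invariance theorem. Their place is taken by
residues on a curve and the trace along one linear projection.

\medskip\noindent
\textbf{Mathematics Subject Classification 2020.}
Primary: 19D55, 19E08. Secondary: 14A22, 16E45.
\end{abstract}

\section{Introduction}

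Let $\Cscr$ be a $\CC$-linear dg category. All dg categories will be small,
pretriangulated and idempotent complete, and their tensor products are taken
over $\CC$. Nonconnective $K$-theory gives a presheaf of spectra
$\ul{\K}(\Cscr)\colon X\mapsto\K(\Perf_X\otimes\Cscr)$ on the category
$\Sch_\CC$ of separated $\CC$-schemes of finite type. The semi-topological
$K$-theory of Blanc~\cite{blanc} is
\[
    \K^\st(\Cscr)=\Re(\ul{\K}(\Cscr)).
\]
Here $\Re$ is the colimit-preserving functor from presheaves of spectra to
spectra that sends $\Sigma^\infty_+h_X$ to $\Sigma^\infty_+X(\CC)$, where $h_X$
is the presheaf represented by $X$. The constant presheaf with value $E$ is
$E\otimes\Sigma^\infty_+h_{\Spec\CC}$, so it realizes to $E$. Pullback from
$\Spec\CC$ therefore induces a natural map $\K(\Cscr)\to\K^\st(\Cscr)$.

We prove that this map is an equivalence modulo $n$ for every $\Cscr$ and every
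$n\geq1$ (Theorem~\ref{thm:main}). This was conjectured by Blanc and first
proved by Antieau and Heller~\cite[Theorem~3.3]{ah}. The corresponding result
for projective varieties is due to Friedlander and Walker~\cite{fw01}.

From~\cite{ah} we keep the plan of showing that $\ul{\K}(\Cscr)/n$ is locally
constant on smooth schemes. Antieau and Heller do this by building a motivic
spectrum out of the homotopy $K$-theory of $\Cscr$, using Nisnevich descent and
the projective bundle formula. They apply the rigidity theorem of Hornbostel
and Yagunov~\cite{hy} to it and return to $K$-theory by Tabuada's homotopy
invariance theorem~\cite{tab17}. They conclude with Nisnevich hyperdescent for
$\Re$ and Blanc's theorem that $\Re$ can be computed on smooth
schemes~\cite[Theorem~3.18]{blanc}. The later \'etale analogue of Carchedi and
Elmanto~\cite{ce} also goes through motivic homotopy theory.

None of these results is assumed here. Suslin's residue argument on a curve
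shows both that every mod $n$ class on $\AA^d$ is constant and that a class
$\alpha$ on a smooth affine variety $U$ is \'etale locally constant at a
\emph{general} point. To reach an arbitrary point $x$, take a general finite
projection $\pi\colon U\to\AA^d$. The trace $\pi_*\alpha$ is constant, and near
$\pi(x)$ it is the sum of the restrictions of $\alpha$ to the sheets of $\pi$.
All sheets except the one through $x$ pass through general points. So every
term but one is constant, and then the remaining term is constant too.

This trace step is the main simplification, and we have not seen it used to
prove rigidity. The standard proofs of henselian rigidity, which go back to
Gabber~\cite{gabber} and Gillet and Thomason~\cite{gt} (see
also~\cite[Section~4]{sv} and~\cite{hy}), work instead with compactified curves
over a henselian base and their Picard groups. We need curves only over an
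algebraically closed field. The use of a general projection to move away from a
bad locus is borrowed from Chow's moving lemma and Quillen's proof of Gersten's
conjecture~\cite[Section~7]{quillen}.

Besides elementary algebraic geometry and the formal properties of $K$-theory
listed in Section~\ref{sec:rigidity}, we use three classical facts: the
divisibility of Jacobians, resolution of singularities, and \v{C}ech descent
for singular cohomology along proper and \'etale surjections. Resolution and
proper descent already enter the original proof,
through~\cite[Theorem~3.18]{blanc}.

\section{Rigidity for dg categories}\label{sec:rigidity}

Fix $\Cscr$ and $n\geq1$. For a $\CC$-linear dg category $\Dscr$ and $i\in\ZZ$,
put
\[
    F_i(\Dscr)=\pi_i\bigl(\K(\Dscr\otimes\Cscr)/n\bigr).
\]
If $X$ is a noetherian $\CC$-scheme or $\CC$-algebra, not necessarily of finite
type, we write $F_i(X)$ for $F_i(\Perf_X)$. A class in $F_i(X)$ is
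\emph{constant} if it is pulled back from $F_i(\CC)$. The group $F_i(\Dscr)$ is
an extension of two groups killed by $n$, so it is killed by $n^2$. In
particular, \emph{every homomorphism from a divisible group to $F_i(\Dscr)$ is
zero}.

We use the following standard properties of nonconnective $K$-theory.
\begin{enumerate}
    \item[(K1)] The functor $F_i$ preserves filtered colimits and finite direct
    sums. It takes a direct sum of dg functors to the sum of the induced maps.
    \item[(K2)] Let $\Dscr'\to\Dscr\to\Dscr''$ be exact, meaning that the first
    functor is fully faithful and $\Dscr''$ is the idempotent completion of
    $\Dscr/\Dscr'$. Then there is a natural long exact sequence
    \[
        \cdots\to F_{i+1}(\Dscr'')\xrightarrow{\partial}F_i(\Dscr')\to
        F_i(\Dscr)\to F_i(\Dscr'')\to\cdots.
    \]
    \item[(K3)] The functor $\K$ is lax monoidal. Hence a dg functor
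    $\Dscr_1\otimes\Dscr_2\to\Dscr_3$ induces a natural pairing
    $\K(\Dscr_1)\otimes\K(\Dscr_2\otimes\Cscr)/n\to\K(\Dscr_3\otimes\Cscr)/n$.
\end{enumerate}
The first two hold because $\K$ is a localizing invariant~\cite[Section~9]{bgt1}
and $-\otimes\Cscr$ preserves colimits and exact
sequences~\cite[Proposition~1.6.3]{drinfeld}. For the third, see~\cite{bgt2}.
For a field $M$ we write $f\mapsto\{f\}$ for the usual homomorphism
$M^\times\to\K_1(M)$.

The first lemma is due to Suslin~\cite{suslin} in the commutative case and to
Tabuada~\cite{tab18} for dg categories. The proof is Suslin's reciprocity
argument, arranged so that it needs neither d\'evissage nor homotopy invariance.

\begin{lemma}\label{lem:points}
    Let $L\supseteq\CC$ be an algebraically closed field, let $U$ be an
    irreducible affine $L$-variety, and let $\alpha\in F_i(U)$. Then
    $p^*\alpha\in F_i(L)$ is independent of $p\in U(L)$.
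\end{lemma}

\begin{proof}
    Two distinct points of $U(L)$ lie on an irreducible
    curve~\cite[Section~6]{mumford}. After passing to its normalization, we may
    assume that $U$ is a dense open subset of a smooth connected projective
    curve $X$ over $L$, with function field $M$.

    For $p\in X(L)$, let $\Oscr_p\cong L[[t]]$ be the completed local ring and
    $M_p$ its fraction field. Let $\Tscr_p\subseteq\Perf_{\Oscr_p}$ consist of
    the complexes with torsion cohomology. A perfect complex on $X$ with torsion
    cohomology is a finite direct sum of complexes supported at single points,
    and completion does not change these. So the localization sequences for
    perfect complexes~\cite[Theorem~2.6.3 and Section~5]{tt} give a map of
    exact sequences
    \[
    \begin{CD}
        \bigoplus_{q}\Tscr_q @>>> \Perf_X @>>> \Perf_M\\
        @V{\mathrm{pr}_p}VV @VVV @VVV\\
        \Tscr_p @>>> \Perf_{\Oscr_p} @>>> \Perf_{M_p}.
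    \end{CD}
    \]
    Let $\Gamma_p\colon\Tscr_p\to\Perf_L$ be restriction of scalars, and define
    \[
        \res_p\colon F_{i+1}(M_p)\xrightarrow{\ \partial\ }F_i(\Tscr_p)
        \xrightarrow{\ \Gamma_p\ }F_i(L).
    \]
    The sum of the functors $\Gamma_p$ extends to $\Perf_X$ as
    $\mathrm{R}\Gamma(X,-)$. By (K2) it therefore kills the image of the
    boundary map $F_{i+1}(M)\to\bigoplus_pF_i(\Tscr_p)$ of the top row. That is,
    \begin{equation}\label{eq:residues}
        \sum_p\res_p(\gamma)=0\qquad\text{for all }\gamma\in F_{i+1}(M).
    \end{equation}

    Now consider the homomorphism $M_p^\times\to F_i(L)$ given by
    $f\mapsto\res_p(\{f\}\cdot\alpha)$. It vanishes on
    $\Oscr_p^\times=L[[t]]^\times$, which is divisible because $L$ is
    algebraically closed of characteristic zero. Hence
    \[
        \res_p(\{f\}\cdot\alpha)=\ord_p(f)\,a_p,\qquad\text{where }
        a_p=\res_p(\{t\}\cdot\alpha).
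    \]
    Taking $\gamma=\{f\}\cdot\alpha$ in~\eqref{eq:residues}, for
    $f\in M^\times$, shows that $p\mapsto a_p$ defines a homomorphism
    $\Pic(X)\to F_i(L)$. It vanishes on $\Pic^0(X)$, which is the group of
    $L$-points of an abelian variety and so is
    divisible~\cite[Section~6]{mumford}. Thus $a_p$ is independent of $p$.

    It remains to compute $a_p$ for $p\in U(L)$. In this case $\alpha$ is
    defined over $\Oscr_p$. The bottom row of the diagram is a sequence of
    $\Perf_{\Oscr_p}$-modules, so by (K3) its boundary map commutes with
    multiplication by $\alpha$. Up to a sign that does not depend on $p$, we get
    \[
        \partial(\{t\}\cdot\alpha)=\partial\{t\}\cdot\alpha
        =[\Oscr_p/t]\cdot\alpha.
    \]
    The functor $\Gamma_p(\Oscr_p/t\otimes_{\Oscr_p}-)$ is restriction to the
    closed point. So $a_p=p^*\alpha$ up to the same sign.
\end{proof}

\begin{lemma}\label{lem:projection}
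    Let $U$ be a smooth connected affine $\CC$-scheme of dimension $d$, let
    $x\in U(\CC)$, and let $W\subseteq U$ be a dense open subset. There is a
    finite morphism $\pi\colon U\to\AA^d$ with $\pi(x)=0$ such that $\pi$ is
    \'etale at every point of $\pi^{-1}(0)$ and
    $\pi^{-1}(0)\setminus\{x\}\subseteq W$.
\end{lemma}

\begin{proof}
    Choose a closed embedding $U\subseteq\AA^N$ with $x=0$, and let $H$ be the
    space of linear maps $\AA^N\to\AA^d$. A general $\pi\in H$ is finite on $U$,
    by Noether normalization, and is an isomorphism on the tangent space $T_xU$.
    To control the other points of the fiber, consider
    \[
        I=\{(y,\pi)\in(U\setminus\{x\})\times H:\pi(y)=0\}.
    \]
    This is a vector bundle of rank $d(N-1)$ over $U\setminus\{x\}$, so it is
    smooth of dimension $dN=\dim H$. The fiber of $I\to H$ over $\pi$ is the
    scheme $(\pi|_U)^{-1}(0)\setminus\{x\}$. By generic smoothness, for general
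    $\pi$ this fiber is a finite, possibly empty, set of reduced points, and so
    $\pi|_U$ is \'etale at each of them. The part of $I$ lying over
    $U\setminus W$ has dimension less than $\dim H$, so a general fiber
    misses it.
\end{proof}

\begin{proposition}\label{prop:rigidity}
    Let $U\in\Sch_\CC$ be smooth and let $\alpha\in F_i(U)$. Every
    $x\in U(\CC)$ has an affine \'etale neighborhood on which $\alpha$ is
    constant.
\end{proposition}

\begin{proof}
    We may assume that $U$ is affine and connected, of dimension $d$. After
    subtracting a constant class, we may also assume that $x^*\alpha=0$.

    \emph{Step 1: every $\beta\in F_i(\AA^d)$ is constant.} Pull $\beta$ back
    along the scaling map $\AA^1\times\AA^d\to\AA^d$, and regard the result as
    a class on $\AA^1$ for the dg category $\Perf_{\AA^d}\otimes\Cscr$ in place
    of $\Cscr$. By Lemma~\ref{lem:points} for that category, its values at $1$
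    and $0$ agree. The first value is $\beta$, and the second is constant.

    \emph{Step 2: $\alpha$ vanishes on some nonempty \'etale $U$-scheme $V$.}
    Let $L$ be an algebraic closure of the function field of $U$. The generic
    point $\eta\colon\Spec L\to U$ and the point $x$ give two $L$-points of the
    irreducible variety $U_L$. By Lemma~\ref{lem:points},
    $\eta^*\alpha=(x^*\alpha)_L=0$. Since $L$ is the filtered union of its
    \'etale $\Oscr(U)$-subalgebras, (K1) provides $V$.

    \emph{Step 3: the trace.} Apply Lemma~\ref{lem:projection} with $W$ the
    image of $V$, and write $\pi^{-1}(0)=\{x_0,\dots,x_r\}$ with $x_0=x$. Let
    $R$ be the henselization of $\AA^d$ at $0$. Since $\pi$ is finite, and
    \'etale along $\pi^{-1}(0)$, we have
    \[
        U\times_{\AA^d}\Spec R\cong\coprod_{j=0}^r\Spec R.
    \]
    The $j$th summand maps to $U$ by a morphism $s_j\colon\Spec R\to U$ that
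    identifies $R$ with the henselization of $U$ at $x_j$.

    The functor $\pi_*$ preserves perfect complexes because $\pi$ is finite and
    $\AA^d$ is regular. By flat base change, its composite with restriction to
    $\Spec R$ is $\bigoplus_js_j^*$. Hence (K1) gives
    \[
        (\pi_*\alpha)|_{\Spec R}=s_0^*\alpha+s_1^*\alpha+\dots+s_r^*\alpha
        \qquad\text{in }F_i(R).
    \]
    The left side is constant by Step~1. For $j\geq1$ the point $x_j$ lies in
    the image of $V$, so $s_j$ lifts to $V$ by Hensel's lemma, and
    $s_j^*\alpha=0$. Therefore $s_0^*\alpha$ is constant. Through $s_0$, the
    ring $R$ is the filtered colimit of the coordinate rings of the affine
    \'etale neighborhoods of $x$. By (K1), $\alpha$ is constant on one of them.
\end{proof}

\begin{remark}
    Step~1 recovers, over $\CC$, the homotopy invariance of mod $n$ $K$-theory
    due to Weibel~\cite[Proposition~1.6]{weibel} for rings and to
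    Tabuada~\cite[Theorem~1.2(i)]{tab17} for dg categories. The proposition
    itself says that $F_i(\CC)\cong F_i(\Oscr^h_{U,x})$. This is the rigidity
    statement, at closed points, that~\cite{ah} deduces from~\cite{hy}.
\end{remark}

\section{Blanc's conjecture}\label{sec:conjecture}

We now pass from local constancy to a statement about $\Re$.

\begin{definition}
    A \emph{cover} of $X\in\Sch_\CC$ is a finite family $\{Y_j\to X\}$ such
    that $\coprod_jY_j\to X$ is a finite composite of proper surjections and
    \'etale surjections in $\Sch_\CC$. In particular, the empty family covers
    the empty scheme. A presheaf of abelian groups $G$ on $\Sch_\CC$ is
    \emph{locally zero} if, for every $X$, each element of $G(X)$ vanishes on
    all members of some cover of $X$.
\end{definition}

Covers are stable under base change, and the fiber product of two covers of $X$
is a cover refining both. So direct sums and subpresheaves of locally zero
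presheaves are locally zero.

Given a cover, let $Y_\bullet$ be the \v{C}ech nerve of $\coprod_jY_j\to X$,
and let $|Y_\bullet(\CC)|$ be the homotopy colimit of its complex points. Then
\begin{equation}\label{eq:descent}
    \mathrm{H}_*(|Y_\bullet(\CC)|;\ZZ)\xrightarrow{\ \cong\ }
    \mathrm{H}_*(X(\CC);\ZZ).
\end{equation}
Indeed, proper surjections of spaces, maps with local sections, and composites
of these are of universal cohomological descent~\cite[5.3.5]{deligne}. The
spaces involved are triangulable, so their sheaf cohomology with constant
coefficients is singular cohomology. Taking coefficients in $\QQ/\ZZ$
gives~\eqref{eq:descent}.

The next lemma is a variant of the recognition principle of Friedlander and
Walker~\cite[Section~2]{fw03}; compare also the proper descent theorem
in~\cite[Section~3]{blanc}. We deduce it from~\eqref{eq:descent} by dimension
shifting.

\begin{lemma}\label{lem:realization}
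    Let $Q$ be a presheaf of spectra on $\Sch_\CC$. If the presheaf $\pi_iQ$ is
    locally zero for every $i\in\ZZ$, then $\Re(Q)\simeq0$.
\end{lemma}

\begin{proof}
    The presheaves of connective spectra are generated under colimits by the
    $\Sigma^\infty_+h_X$. Hence $\Re$ takes presheaves of $k$-connective
    spectra to $k$-connective spectra, for every $k$. We regard presheaves of
    abelian groups as presheaves of Eilenberg--Mac~Lane spectra, so that
    $\Re(\ZZ[h_X])\simeq\mathrm{H}\ZZ\otimes\Sigma^\infty_+X(\CC)$.

    For a cover $\Uscr=\{Y_j\to X\}$, let $S\subseteq h_X$ be the presheaf of
    maps that factor through some $Y_j$, and put $Z_\Uscr=\ZZ[h_X]/\ZZ[S]$. A
    generator $T\to X$ of $Z_\Uscr(T)$ vanishes on the pullback of $\Uscr$ to
    $T$, so $Z_\Uscr$ is locally zero. The presheaf $S$ is the image of
    $\coprod_jh_{Y_j}\to h_X$, and so it is the homotopy colimit of the
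    \v{C}ech nerve of this map. Thus $\Re(\ZZ[S])\to\Re(\ZZ[h_X])$
    induces~\eqref{eq:descent} on homotopy groups, and $\Re(Z_\Uscr)\simeq0$.

    Let $G$ be any locally zero presheaf of abelian groups. A section of $G$
    that vanishes on $\Uscr$ is in the image of a map $Z_\Uscr\to G$. Summing
    over all sections gives an exact sequence of presheaves
    \[
        0\to G'\to\bigoplus Z_\Uscr\to G\to0.
    \]
    Then $\Re(G)\simeq\Sigma\Re(G')$, and $G'$ is again locally zero. By
    iteration $\Re(G)$ is $k$-connective for all $k$, so it is zero.

    Applying this to the presheaves $\pi_iQ$, we find that
    $\Re(\tau_{\geq b}Q)\to\Re(\tau_{\geq a}Q)$ is an equivalence for all
    $b\geq a$. The source is $b$-connective, so $\Re(\tau_{\geq a}Q)\simeq0$.
    Finally, $Q\simeq\colim_{a\to-\infty}\tau_{\geq a}Q$ and $\Re$ preserves
    colimits.
\end{proof}

\begin{theorem}[Antieau--Heller]\label{thm:main}
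    For every $\CC$-linear dg category $\Cscr$ and every integer $n\geq1$, the
    natural map $\K(\Cscr)/n\to\K^\st(\Cscr)/n$ is an equivalence.
\end{theorem}

\begin{proof}
    Let $Q$ be the cofiber of the map from the constant presheaf with value
    $\K(\Cscr)/n$ to $\ul{\K}(\Cscr)/n$. The map in the theorem has cofiber
    $\Re(Q)$. By Lemma~\ref{lem:realization}, it is enough to show that every
    element of $\pi_iQ(X)$ vanishes on a cover of $X$.

    If $X$ is empty, take the empty cover. Otherwise a complex point of $X$
    splits $\K(\Cscr)/n\to\ul{\K}(\Cscr)(X)/n$, so $\pi_iQ(X)$ is the quotient
    of $F_i(X)$ by the constant classes. Let $\alpha\in F_i(X)$. Resolving the
    singularities of the reduced irreducible components of $X$~\cite{hironaka}
    gives a proper surjection $U\to X$ with $U$ smooth. By
    Proposition~\ref{prop:rigidity} and quasi-compactness, there are finitely
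    many nonempty affine \'etale $U$-schemes $Y_j$, jointly surjective onto $U$,
    on each of which $\alpha$ is constant. Then $\{Y_j\to X\}$ is a cover on
    which the image of $\alpha$ in $\pi_iQ$ vanishes.
\end{proof}

\begin{remark}
    We have defined $\Re$ on $\Sch_\CC$, as in~\cite{ah}, whereas~\cite{blanc}
    uses affine schemes of finite type. The proof applies to that definition as
    well: use only covers in which $X$ and all the $Y_j$ are affine.
\end{remark}

\begin{remark}
    The theorem also holds with connective $K$-theory $\K^\cn$ in place of $\K$
    on both sides. Indeed, $\pi_i(\ul{\K}^\cn(\Cscr)/n)$ is a subpresheaf of
    $F_i$ for every $i$. If one of its sections is constant in $F_i(Y)$, with
    $Y$ nonempty, then the constant is its value at a point of $Y$, and so lies
    in the subpresheaf. Thus Proposition~\ref{prop:rigidity} holds for
    $\K^\cn$, and the proof of Theorem~\ref{thm:main} is unchanged.
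\end{remark}

\end{document}
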